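\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\vp{\varphi}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\bD{{\mathbf D}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\diag{\mathrm{diag}}
\def\tr{\mathrm{tr}}
\def\loc{\mathrm{loc}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\title{Weyl functions of Dirac systems with arbitrary speeds:
characterization, inverse problem, and discrete interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

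\begin{abstract}
Self-adjoint Dirac-type systems on the semi-axis with any number of
different, merely measurable propagation speeds are considered.
For every choice of the speeds and of the diagonal blocks of the
coefficient, the Weyl function gives a bijection between potentials of
locally finite energy and Schur functions with a locally square-integrable
$A$-amplitude. Local Lipschitz stability, a sharp local
Borg--Marchenko-type theorem and a sum rule are proved. Isospectral
Hamiltonians of matrix canonical systems are parametrized, and potentials
are recovered from discrete values of the Weyl function.
\end{abstract}

\section{Introduction}

The inverse spectral theory of self-adjoint Dirac systems goes back to
Krein \cite{Kr}. The potential is recovered from a Fourier transform of the
Weyl function, which plays the part of the $A$-amplitude of Simon and
Gesztesy \cite{GS,Si}. For continuous and for locally square-integrable
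matrix potentials both the recovery procedure and the set of all spectral
data are known (see \cite{AGKLS,LM,Sa1,Sa2} and references therein).
These results use the fact that all waves running in one direction have
the same speed.

For several speeds the picture is incomplete. Lesch and Malamud \cite{LM}
posed the inverse problem for the operators $-iB\frac{d}{dx}+q(x)$, where
$B=\diag\{B_1,-B_2\}$ and $B_1,B_2>0$. They found sufficient conditions on
a spectral function. Necessity was proved for scalar $B_1$, $B_2$ and, more
generally, for systems which have a triangular transformation operator.
Fritzsche, Kirstein and Sakhnovich \cite{FKS} studied canonical systems
with Hamiltonians $\beta^*\beta$, where $\beta J\beta^*$ is a constant
diagonal matrix, and solved the inverse problem in the subclass generated
by certain structured operators. In the theory of Arov and Dym \cite{AD}
the Weyl function is supplemented by a chain of inner functions, rather
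than by coefficients of the system. For second order systems with two
speeds, the data were characterized in \cite{BI1,BP}, the systems with
given data were described in \cite{BI1}, local uniqueness of a matrix
potential was shown in \cite{BI2}, and a stability estimate was obtained in
\cite{RS}. Layer stripping for several modes and its ambiguities are
discussed in \cite{WS}. To our knowledge it has remained open which
coefficients of a general system may be prescribed so that the inverse
problem is uniquely and globally solvable, and for which data.

In this paper we answer this question for the system
\[
y'=ij\big(zD(x)+Q(x)+V(x)\big)y,
\]
where $D\geq 0$ and $Q=Q^*$ are block diagonal and $V=V^*$ is block
off-diagonal. The eigenvalues of $D$ are the reciprocal speeds. We allow
$D$ and $Q$ to be only locally summable, so the speeds may cross and
degenerate, and the values of $D$ need not commute. Our main result,
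Theorem \ref{Main}, says that \emph{$D$ and $Q$ are free parameters}. For
each choice of them (with infinite total travel time) the map from $V$ to
the Weyl function is a bijection onto one and the same explicit class.
Here $V$ is locally square-integrable with respect to a weight determined
by $D$. Potentials which are only locally summable are not covered.

Transformation operators are not used. We solve the Riccati equation in a
Hardy space, choose the potential so as to preserve analyticity, and
continue the solution by means of a sum rule. This scheme is due to
Sylvester, Winebrenner and Gylys-Colwell \cite{SWG} in the scalar case, and
it is close to the $A$-equation of \cite{Si}. (See \cite{De} for the
scalar sum rule for Krein systems.) To carry it out for arbitrary speeds we
replace the Fourier transform by the triangular model \cite{Br} of a chain
of inner functions acting on the space of matrices.

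Section \ref{Dir} deals with the direct problem. The main theorem,
stability, a local Borg--Marchenko-type theorem and the sum rule are proved
in Section \ref{Inv}, where the problem of \cite{LM} is also solved for
arbitrary $B_1,B_2>0$. Section \ref{Can} contains applications to canonical
systems, including those of \cite{FKS}, and to Schr\"odinger equations with
a matrix weight. Interpolation is treated in Section \ref{Int}.

The open upper half-plane is denoted by $\BC_+$, a prime means
$\frac{d}{dx}$, and $\|\cdot\|$ is the operator norm. By $\cE$ we denote
the space of $m_2\times m_1$ matrices with the scalar product
$\langle Z_1,Z_2\rangle=\tr\, Z_2^*Z_1$ and the norm $|Z|$. The Hardy space
$H^2$ consists of the $\cE$-valued functions
\[
g(z)=\int_0^\infty e^{izt}k(t)\,dt,\qquad
\|g\|_2^2=\frac1{2\pi}\int_\BR|g(\la)|^2d\la=\int_0^\infty|k(t)|^2dt<\infty .
\]
We call $k$ the amplitude of $g$ and write $(\cdot,\cdot)$ for the scalar
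product in $H^2$. The space $H^\infty$ of bounded holomorphic $\cE$-valued
functions in $\BC_+$ has the norm $\|g\|_\infty=\sup\|g(z)\|$, and $g$ is a
Schur function if $\|g\|_\infty\leq1$. We often use the standard equality
$H^2\cap e^{izT}H^\infty=H^\infty\cap e^{izT}H^2$. The index ``loc'' refers
to the finite intervals $[0,l]$, and $W^{1,2}$ is the Sobolev space.

\section{Dirac system with arbitrary speeds:\\
$A$-amplitude and direct problem}\label{Dir}

\subsection{Weyl function and Riccati equation}

Consider the system
\begin{equation}\label{sys}
y'(x,z)=ij\big(zD(x)+Q(x)+V(x)\big)y(x,z),\qquad x\geq0,
\end{equation}
where
\[
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\quad
D=\begin{bmatrix}D_1&0\\0&D_2\end{bmatrix},\quad
Q=\begin{bmatrix}Q_1&0\\0&Q_2\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\]
and the matrix functions $D\geq0$ and $Q=Q^*$ are locally summable. The
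$m_1\times m_2$ block $v$ is called the potential. Introduce the
non-negative operators $\bD(x)$ in $\cE$ and two travel times:
\[
\bD Z=D_2Z+ZD_1,\qquad
\sigma(x)=\int_0^x\la_{\min}\big(\bD(\xi)\big)d\xi,\qquad
\tau(x)=\int_0^x\|\bD(\xi)\|d\xi .
\]
Here $\la_{\min}(\bD)=\la_{\min}(D_1)+\la_{\min}(D_2)$ is the least
eigenvalue of $\bD$. Throughout the paper we assume that
\begin{equation}\label{lp}
\sigma(x)\to\infty\qquad(x\to\infty).
\end{equation}
Let $\cL(x_0,x_1)$ be the Hilbert space of square-integrable $\cE$-valued
functions $u$ on $(x_0,x_1)$ such that $u(x)$ lies in the range of $\bD(x)$
almost everywhere.

\begin{Dn}
The potential $v$ is \emph{admissible} if
\[
a:=iv^*=\bD^{1/2}u,\qquad u\in\cL(0,l)\quad\mbox{for all }l>0 .
\]
The integral $\int_0^\infty|u|^2dx\leq\infty$ is called the \emph{energy}
of $v$.
\end{Dn}

Each of the functions $v$, $a$, $u$ determines the other two, and we pass
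between them freely. If $\bD$ and $\bD^{-1}$ are locally bounded,
admissibility means just that $v\in L^2_\loc$. In all cases $v$ is locally
summable, since
\begin{equation}\label{aL1}
\int_{x_0}^{x_1}|a|\,dx\leq
\big(\tau(x_1)-\tau(x_0)\big)^{1/2}\|u\|_{\cL(x_0,x_1)} .
\end{equation}
Let $w$ be the fundamental solution of \eqref{sys} with $w(0,z)=I$.

\begin{Dn}\label{DW}
A holomorphic function $\vp:\BC_+\to\cE$ is a \emph{Weyl function} of
\eqref{sys} if for all $x\geq0$ and $z\in\BC_+$ we have
\begin{equation}\label{Weyl}
Y(x,z)^*jY(x,z)\geq0,\qquad
Y(x,z):=w(x,z)\begin{bmatrix}I_{m_1}\\ \vp(z)\end{bmatrix}.
\end{equation}
\end{Dn}

Solutions of \eqref{sys} satisfy the identity
\begin{equation}\label{flux}
(y^*jy)'=-2(\Im z)\,y^*Dy .
\end{equation}

\begin{Rk}\label{usual}
By \eqref{flux}, condition \eqref{Weyl} implies
$\int_0^\infty Y^*DY\,dx<\infty$. Suppose that $D_2\geq cI$, $c>0$. If a
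vector solution has $y^*jy<0$ at some point, then its lower block stays
away from zero from that point on, and $\int_0^\infty y^*Dy\,dx=\infty$.
Hence the square-integrable solutions form a space of dimension at most
$m_1$, and the columns of $Y$ are its basis. Thus, in this case Definition
\ref{DW} gives the usual Weyl function.
\end{Rk}

Let $Y$ be a solution of \eqref{sys} with $m_1$ independent columns and
with blocks $y_1$, $y_2$, and let $Y^*jY\geq0$. Then $y_1$ is invertible,
$\vp_x:=y_2y_1^{-1}$ is a contraction, and
\begin{equation}\label{Ric}
\vp_x'=-iz\bD\vp_x-a+f,\qquad
f:=\vp_xa^*\vp_x-i(Q_2\vp_x+\vp_xQ_1).
\end{equation}
Conversely, any solution of \eqref{Ric} produces a solution of \eqref{sys}
via
\begin{equation}\label{y1}
y_1'=\big(izD_1+iQ_1-a^*\vp_x\big)y_1,\qquad y_1(0)=I,\qquad y_2=\vp_xy_1 .
\end{equation}
A family of Schur functions $\vp_x$ $(0\leq x\leq l)$ which satisfies
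\eqref{Ric} for each $z\in\BC_+$ is called a \emph{contractive solution} on
$[0,l]$. We see that $\vp$ is the initial value $\vp_0$ of such a family if
and only if \eqref{Weyl} holds on $[0,l]$. If $\vp_0$ has a boundary value
at $\la\in\BR$, then \eqref{Weyl} extends to $z=\la$. Therefore all $\vp_x$
have boundary values at $\la$, and these values satisfy \eqref{Ric}. Below
we put
\[
\alpha(x)=2\|a(x)\|+2\|Q(x)\| .
\]

\begin{Dn}
The class $\cA$ consists of the Schur functions $\vp$ for which there is
$k\in L^2_\loc$ such that
\begin{equation}\label{amp}
\vp(z)-\int_0^Te^{izt}k(t)\,dt\in e^{izT}H^\infty\qquad\mbox{for all }T>0 .
\end{equation}
The function $k$ is called the \emph{$A$-amplitude}, or simply the
amplitude, of $\vp$.
\end{Dn}

The class $\cA$ depends neither on $D$ nor on $Q$. It contains all Schur
functions from $H^2$, and for them the two notions of amplitude agree.
Two functions from $\cA$ differ by an element of $e^{izT}H^\infty$ if and
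only if their amplitudes coincide on $(0,T)$. Dividing \eqref{amp} by $-iz$
and using the Plancherel theorem, we get for any $\eta>0$
\[
k(t)=\frac{i}{2\pi}\frac{d}{dt}\Big(e^{\eta t}\,
\mathrm{l.i.m.}_{r\to\infty}\int_{-r}^re^{-i\la t}\,
\frac{\vp(\la+i\eta)}{\la+i\eta}\,d\la\Big).
\]

\subsection{A linear problem}

Define operators $b(x)=b(x,z)$ in $\cE$ by $b'=izb\bD$, $b(0)=I$.
For $x\geq\xi$ the functions
\begin{equation}\label{inner}
b(\xi)^{-1}b(x)\qquad\mbox{and}\qquad
e^{iz(\tau(x)-\tau(\xi))}b(x)^{-1}b(\xi)
\end{equation}
equal $I$ at $x=\xi$ and solve the equations $c'=izc\bD$ and
$c'=iz(\|\bD\|-\bD)c$, respectively. Hence both are inner, that is,
contractive in $\BC_+$ and unitary on $\BR$. It follows that the spaces
$\cK_x=H^2\ominus b(x)H^2$ increase with $x$, and that
$\cK_x\perp e^{iz\tau(x)}H^2$. Let $P_x$ be the orthogonal projection onto
$\cK_x$, and put
\[
(\cF_xu)(z)=\int_0^xb(\xi,z)\bD(\xi)^{1/2}u(\xi)\,d\xi .
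\]
The next lemma is a form of the classical triangular model
(see \cite{AD,Br}).

\begin{La}\label{Lmod}
The operator $\cF_l$ maps $\cL(0,l)$ unitarily onto $\cK_l$, and
$P_x\cF_lu=\cF_xu$ for $x\leq l$.
\end{La}

\begin{proof}
Differentiating $b(x,z)b(x,\zeta)^*$ we obtain
\[
\frac{i}{z-\bar\zeta}\big(I-b(l,z)b(l,\zeta)^*\big)
=\int_0^lb(\xi,z)\bD(\xi)b(\xi,\zeta)^*d\xi\qquad(z,\zeta\in\BC_+).
\]
The left-hand side is the reproducing kernel of $\cK_l$. Thus $\cF_l$ takes
the functions $\bD^{1/2}b(\cdot,\zeta)^*Z$ $(Z\in\cE)$ to the kernel
functions of $\cK_l$ and preserves their scalar products. It vanishes on
their orthogonal complement, and so it is a partial isometry onto $\cK_l$.
The same argument on $(0,x)$ and on $(x,l)$ gives $\cF_xu\in\cK_x$ and
$\cF_lu-\cF_xu\in b(x)H^2$, that is, $P_x\cF_lu=\cF_xu$. Finally, if
$\cF_lu=0$, then $\cF_xu=0$ for all $x\leq l$. Hence $\bD^{1/2}u=0$ and
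$u=0$.
\end{proof}

\begin{La}\label{Llin}
Let $g\in H^2$ and $f\in L^1\big((0,l);H^2\big)$. There is a unique pair
$(G,u)$ such that $G_x\in H^2$ $(0\leq x\leq l)$, $u\in\cL(0,l)$, and for
each $z\in\BC_+$
\begin{equation}\label{lin}
G_x'=-iz\bD G_x-\bD^{1/2}u+f,\qquad G_0=g .
\end{equation}
It is given by the formulas
\begin{equation}\label{sol}
u=\cF_l^{-1}P_lh(l),\quad b(x)G_x=h(x)-\cF_xu,\quad
h(x):=g+\int_0^xb(\xi)f(\xi)\,d\xi ,
\end{equation}
and it satisfies the identity
\begin{equation}\label{en}
\|G_x\|_2^2+\int_0^x|u|^2d\xi=\|h(x)\|_2^2
=\|g\|_2^2+2\Re\int_0^x\big(f(\xi),G_\xi\big)d\xi .
\end{equation}
\end{La}

\begin{proof}
Equation \eqref{lin} is equivalent to the second formula in \eqref{sol}.
Hence $G_x\in H^2$ means that $\cF_xu=P_xh(x)$. For $x=l$ this determines
$u$. Since $h(l)-h(x)\in b(x)H^2$, this $u$ satisfies
$\cF_xu=P_xh(l)=P_xh(x)$ for all $x\leq l$. The decomposition
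$h(x)=b(x)G_x+\cF_xu$ is orthogonal, which gives the first equality in
\eqref{en}. The second follows from
$(\|h\|_2^2)'=2\Re(bf,h)=2\Re(bf,bG_x)=2\Re(f,G_x)$.
\end{proof}

\subsection{Direct problem}

For a contraction $Z\in\cE$ and a Schur function $\vp$ we put
\[
\ell(Z)=-\log\det(I-Z^*Z)=\sum_{n=1}^\infty\frac{\tr(Z^*Z)^n}{n},\qquad
E(\vp)=\frac1{2\pi}\int_\BR\ell\big(\vp(\la)\big)d\la .
\]
The value $+\infty$ is allowed. Note that $\|\vp\|_2^2\leq E(\vp)$.

\begin{Pn}\label{Pstep}
Let $v$ be admissible and let $\vp_x$ be a contractive solution on $[0,l]$
such that $\vp_{x_0}\in H^2$ for some $x_0$. Then $\vp_x$ is bounded in
$H^2$ on $[0,l]$, and
\begin{equation}\label{step}
E(\vp_0)=E(\vp_x)+\int_0^x|u|^2d\xi\qquad(0\leq x\leq l).
\end{equation}
\end{Pn}

\begin{proof}
Almost everywhere on $\BR$ equation \eqref{Ric} gives
\begin{equation}\label{Duh}
b(x)\vp_x=b(x_0)\vp_{x_0}-(\cF_xu-\cF_{x_0}u)+\int_{x_0}^xb(\xi)f(\xi)\,d\xi ,
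\end{equation}
where $b$ is unitary and $|f(\xi)|\leq\alpha(\xi)|\vp_\xi|$. Take norms in
$L^2(-r,r)$, apply Lemma \ref{Lmod} and Gronwall's inequality, and let
$r\to\infty$. This bounds $\|\vp_x\|_2$. Hence $f$ is summable in $H^2$,
and \eqref{en} holds with $G_x=\vp_x$.

For real $z$, formulas \eqref{flux} and \eqref{y1} yield
\begin{equation}\label{cons}
y_1^*(I-\vp_x^*\vp_x)y_1=I-\vp_0^*\vp_0,\qquad
\big(\log|\det y_1|^2\big)'=-2\Re\langle\vp_x,a\rangle ,
\end{equation}
whereas \eqref{Ric} yields
$(|\vp_x|^2)'=-2\Re\langle\vp_x,a\rangle+2\Re\langle f,\vp_x\rangle$.
Therefore
\[
\ell(\vp_0)=\ell(\vp_x)+\Big(|\vp_0|^2-|\vp_x|^2
+2\Re\int_0^x\langle f,\vp_\xi\rangle\,d\xi\Big).
\]
The expression in parentheses is summable on $\BR$, and by \eqref{en} its
integral equals $2\pi\int_0^x|u|^2d\xi$.
\end{proof}

By \eqref{flux}, the solution with $y_1(l)=I$, $y_2(l)=0$ satisfies
$Y^*jY\geq I$ on $[0,l]$. We denote the corresponding contractive solution
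by $\vp^{[l]}_x$. Since $\vp^{[l]}_l=0$, Proposition \ref{Pstep} gives
\begin{equation}\label{cut}
\|\vp^{[l]}_x\|_2^2\leq E\big(\vp^{[l]}_0\big)=\int_0^l|u|^2d\xi .
\end{equation}

\begin{Tm}\label{Tdir}
System \eqref{sys} with an admissible potential has a unique Weyl function
$\vp$. This function belongs to $\cA$, and its amplitude coincides on
$(0,\sigma(l))$ with the amplitude of $\vp^{[l]}_0$.
\end{Tm}

\begin{proof}
Let $\vp_x$ and $\wt\vp_x$ be contractive solutions of the same equation on
$[0,l]$, and let $G=\vp_x-\wt\vp_x$. Then
\[
G'=-iz\bD G+Ga^*\vp_x+\wt\vp_xa^*G-i(Q_2G+GQ_1),
\]
and so $(|G|^2)'\geq2(\sigma'\,\Im z-\alpha)|G|^2$. As $G$ is bounded at
$x=l$, the function $e^{-iz\sigma(l)}(\vp_0-\wt\vp_0)$ belongs to
$H^\infty$. Its boundary values have norm at most $2$, whence
\begin{equation}\label{disk}
\|\vp_0(z)-\wt\vp_0(z)\|\leq2e^{-\sigma(l)\Im z}.
\end{equation}
By \eqref{lp} and \eqref{disk} there is at most one Weyl function, and
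$\vp^{[l]}_0$ converges locally uniformly as $l\to\infty$. The limit $\vp$
satisfies \eqref{Weyl}, and $\vp-\vp^{[l]}_0\in e^{iz\sigma(l)}H^\infty$.
Since $\vp^{[l]}_0\in H^2$, the remaining statements follow.
\end{proof}

\begin{Pn}\label{Preg}
Let $D$ be constant and let $v\in L^2_\loc$. Then $v$ is continuous
$($locally bounded$)$ if and only if the amplitude $k$ of the Weyl function
is continuous $($locally bounded$)$.
\end{Pn}

\begin{proof}
We may assume that $D$ is diagonal. Then $\bD$ multiplies the $(r,s)$ entry
by a number $d=d_{rs}>0$. Let $K(x,\cdot)$ and $F(x,\cdot)$ be the
amplitudes of $\vp^{[l]}_x$ and of the corresponding $f(x)$. We have
$F=F_0-i(Q_2K+KQ_1)$, where $F_0(x,\cdot)$ is a convolution of two
$L^2$-functions. Thus $F_0$ is continuous in $t$, and $|F_0|\leq C|a(x)|$
by \eqref{cut}. Formula \eqref{Duh} with $x_0=0$ and with $x_0=l$ gives
\begin{align}
K_{rs}(x,t)&=k_{rs}(t+xd)+\int_0^xF_{rs}\big(\xi,t+(x-\xi)d\big)\,d\xi,
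\label{fw}\\
K_{rs}(x,t)&=\frac1d\,a_{rs}\Big(x+\frac td\Big)
-\int_x^{x+t/d}F_{rs}\big(\xi,t+(x-\xi)d\big)\,d\xi \label{bw}
\end{align}
in the triangles $t+\tau(x)\leq\sigma(l)$ and $t+\sigma(x)\leq\sigma(l)$,
respectively $(x,t\geq0)$. Regarding $F_0$ as known, each of these is a
closed linear Volterra system for $K$ in its triangle. By Gronwall's
inequality it has only one solution with
$\sup_x\|K(x,\cdot)\|_{L^2}<\infty$, and for a bounded free term the
successive approximations converge uniformly.

If $a$ is continuous, \eqref{bw} shows that $K$ is continuous, and so is
$k=K(0,\cdot)$ on $[0,\sigma(l)]$. If $k$ is continuous, \eqref{fw} shows
that $K$ is continuous in the first triangle. Then \eqref{bw} with $x=0$
shows that $a$ is continuous on $[0,\sigma(l)/\|\bD\|]$. It remains to let
$l\to\infty$. The same argument applies to boundedness.
\end{proof}

\section{Dirac system with arbitrary speeds:\\ inverse problem}\label{Inv}

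We fix $D$ satisfying \eqref{lp} and prescribe $Q$. With Subsection
\ref{Schr} in mind, we allow $Q$ to depend on the potential:
\begin{equation}\label{gauge}
Q(x)=Q_0(x)+\Lambda\big(a(x)\big).
\end{equation}
Here $Q_0=Q_0^*$ is a fixed locally summable block diagonal matrix
function, and $\Lambda$ is a fixed real-linear map from $\cE$ into the
self-adjoint block diagonal matrices. The basic case is $\Lambda=0$.

\begin{Tm}\label{Main}
For any $D$, $Q_0$ and $\Lambda$ as above, the map which takes $v$ to the
Weyl function of system \eqref{sys}, \eqref{gauge} is a bijection from the
set of admissible potentials onto $\cA$.
\end{Tm}

Injectivity is proved in the first subsection below and surjectivity in the
second.

\subsection{Uniqueness and stability}

Objects which correspond to a second potential $\wt v$ carry a tilde.

\begin{Pn}\label{Pstab}
Let $u,\wt u\in\cL(0,l)$, and let $\vp_x$ and $\wt\vp_x$ be corresponding
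contractive solutions on $[0,l]$ with values in $H^2$. Let $k$ and $\wt k$
be the amplitudes of $\vp_0$ and $\wt\vp_0$, and put
$M=(1+2\|\Lambda\|)\sup_x\|\wt\vp_x\|_2$. Then
\begin{equation}\label{stab}
\int_0^l|u-\wt u|^2dx\leq C\int_0^{\tau(l)}|k-\wt k|^2dt,\quad
C=2\exp\Big(2\int_0^l\alpha\,dx+2M^2\tau(l)\Big).
\end{equation}
\end{Pn}

\begin{proof}
The pair $G_x=\vp_x-\wt\vp_x$, $\wh u=u-\wt u$ solves the linear problem
\eqref{lin} with $g=\vp_0-\wt\vp_0$ and with the source
\begin{align*}
\wh f={}&G_xa^*\vp_x+\wt\vp_xa^*G_x-i(Q_2G_x+G_xQ_1)\\
&+\wt\vp_x(a-\wt a)^*\wt\vp_x-i(Q_2-\wt Q_2)\wt\vp_x-i\wt\vp_x(Q_1-\wt Q_1).
\end{align*}
Let $\Pi_x$ be the orthogonal projection in $H^2$ whose kernel is
$e^{iz(\tau(l)-\tau(x))}H^2$. This kernel is invariant under multiplication
by bounded holomorphic matrix functions. Hence
\begin{equation}\label{src}
\|\Pi_x\wh f(x)\|_2\leq
\alpha(x)\|\Pi_xG_x\|_2+M\|\bD(x)\|^{1/2}|\wh u(x)| .
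\end{equation}

Split the data $g,\wh f$ into $\Pi_0g,\ \Pi_x\wh f(x)$ and the remainder.
The second function in \eqref{inner} is inner, and so the function $h$
built in \eqref{sol} from the remainder satisfies
$b(x)^{-1}h(x)\in\ker\Pi_x\subset H^2$. Thus the solution which corresponds
to the remainder is $(b^{-1}h,0)$. By linearity, the solution with the data
$\Pi_0g,\ \Pi_x\wh f(x)$ has the form $(\wh G,\wh u)$, where
$\Pi_x\wh G_x=\Pi_xG_x$. Applying \eqref{en} to this solution and using
\eqref{src}, we obtain
\[
\|\wh G_x\|_2^2+\frac12\int_0^x|\wh u|^2d\xi\leq\|\Pi_0g\|_2^2
+\int_0^x\big(2\alpha+2M^2\|\bD\|\big)\|\wh G_\xi\|_2^2\,d\xi .
\]
Gronwall's inequality gives \eqref{stab}.
\end{proof}

We arrive at local stability and a Borg--Marchenko-type result.

\begin{Tm}\label{BM}
Let $\vp$ and $\wt\vp$ be the Weyl functions for admissible potentials $v$
and $\wt v$, let $k$ and $\wt k$ be their amplitudes, and let $l>0$.
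\begin{itemize}
\item[(i)] Choose $L\geq l$ with $\sigma(L)\geq\tau(l)$. Then \eqref{stab}
holds with $M=(1+2\|\Lambda\|)\|\wt u\|_{\cL(0,L)}$.
\item[(ii)] If $e^{-izT}\big(\vp(z)-\wt\vp(z)\big)$ is bounded on a ray
$\arg z=\vartheta\in(0,\pi)$ for each $T<\tau(l)$, then $v=\wt v$ almost
everywhere on $(0,l)$.
\item[(iii)] If $v=\wt v$ on $(0,l)$, then
$\|\vp(z)-\wt\vp(z)\|\leq2e^{-\sigma(l)\Im z}$.
\end{itemize}
In particular, the map in Theorem \ref{Main} is injective.
\end{Tm}

\begin{proof}
To get (i), apply Proposition \ref{Pstab} to the restrictions of
$\vp^{[L]}_x$ and $\wt\vp^{[L]}_x$ to $[0,l]$, and use Theorem \ref{Tdir}
and \eqref{cut}. Under the condition in (ii), the Phragm\'en--Lindel\"of
theorem in the two sectors between the ray and $\BR$ gives
$\vp-\wt\vp\in e^{izT}H^\infty$. Hence $k=\wt k$ on $(0,\tau(l))$, and (i)
applies. Statement (iii) is \eqref{disk}.
\end{proof}

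\begin{Rk}
Neither $\tau$ in (ii) nor $\sigma$ in (iii) can be improved. Indeed, let
$D$ be constant and diagonal and let $Q=0$. If only the entry $a_{rs}$ of
$a$ is nonzero, then \eqref{Ric} reduces to a scalar equation, for which
both travel times equal $d_{rs}x$. It suffices to take the largest and the
smallest $d_{rs}$, respectively.
\end{Rk}

\subsection{Existence}

Let $\cX=H^2\cap W^{1,2}(\BR)$, with
$\|g\|_\cX^2=\|g\|_2^2+\|\partial_zg\|_2^2$. Functions from $\cX$ are
continuous up to $\BR$ and satisfy $\|g\|_\infty\leq C\|g\|_\cX$.
Consequently,
\begin{equation}\label{alg}
\|g_1Z^*g_2\|_\cX\leq C|Z|\,\|g_1\|_\cX\|g_2\|_\cX\qquad(Z\in\cE).
\end{equation}
We need the matrix version of Sarason's theorem \cite{Pa,Sar}: for
$\vp\in H^\infty$, the distance from $\vp$ to $e^{izT}H^\infty$ equals the
norm of the compression of multiplication by $\vp$ to the spaces of Fourier
transforms of vector functions from $L^2(0,T)$.

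\begin{La}\label{Lext}
Let $\vp\in\cA$ and $T>0$. Then there is $\psi\in\cX$ with
$\|\psi\|_\infty<1$, whose amplitude coincides on $(0,T)$ with the
amplitude $k$ of $\vp$.
\end{La}

\begin{proof}
By \eqref{amp}, the compression just mentioned is unitarily equivalent to
the operator $(C_Tg)(t)=\int_0^tk(t-s)g(s)\,ds$ on $(0,T)$. Hence $C_T$ is
a compact contraction for every $T$. Suppose that $\|C_T\|=1$. Then
$\|C_Tg\|=\|g\|$ for some $g\neq0$. The shifts $g_s=g(\cdot-s)$,
$0\leq s\leq1$, satisfy $\|C_{T+1}g_s\|\geq\|g_s\|$, and so they lie in the
finite-dimensional space $\ker(I-C_{T+1}^*C_{T+1})$. But they are linearly
independent, because their supports begin at different points. Thus
$\|C_T\|<1$.

By Sarason's theorem there is $\chi\in\vp+e^{izT}H^\infty$ with
$\|\chi\|_\infty<1$. For $\ve>0$ put
$\chi_\ve(z)=(1-i\ve z)^{-1}\chi(z+i\ve)$. Then $\chi_\ve\in\cX$ and
$\|\chi_\ve\|_\infty\leq\|\chi\|_\infty$. On $(0,T)$ the amplitude $k_\ve$
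of $\chi_\ve$ is the convolution of $e^{-\ve t}k(t)$ with
$\ve^{-1}e^{-t/\ve}$, and it tends to $k$ in $L^2(0,T)$ as $\ve\to0$. For
small $\ve$ we may take
\[
\psi(z)=\chi_\ve(z)+\int_0^Te^{izt}\big(k(t)-k_\ve(t)\big)dt.\qedhere
\]
\end{proof}

\begin{Pn}\label{Pex}
Let $\psi\in\cX$, $\|\psi\|_\infty<1$ and $l>0$. Then there is
$u\in\cL(0,l)$ such that \eqref{Ric}, \eqref{gauge} has a contractive
solution on $[0,l]$ with values in $\cX$ and with $\vp_0=\psi$.
\end{Pn}

\begin{proof}
\emph{Step 1: the linear problem in $\cX$.} For real $\la$ the operators
$b(x,\la)$ are unitary and
$\partial_\la b(x)=i\int_0^xb(\xi)\bD(\xi)b(\xi)^{-1}b(x)\,d\xi$, so that
$\|\partial_\la b(x)^{\pm1}\|\leq\tau(l)$. Hence $b(x)^{\pm1}$ are
uniformly bounded multipliers of $W^{1,2}(\BR)$, and by dominated
convergence they are strongly continuous in $x$. Functions from $\cK_l$
have amplitudes supported in $[0,\tau(l)]$, so the norms of $\cX$ and $H^2$
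are equivalent on $\cK_l$. Now \eqref{sol} and \eqref{en} show that, for
data in $\cX$, the solution $G_x$ of \eqref{lin} is continuous in $\cX$ and
\begin{equation}\label{linX}
\max_x\|G_x\|_\cX+\|u\|_\cL\leq
C_0\Big(\|g\|_\cX+\int\|f(x)\|_\cX\,dx\Big).
\end{equation}
The constant $C_0$ depends only on $\tau(l)$. The same estimate holds for
the problem posed on any subinterval $[x_0,x_1]\subset[0,l]$.

\emph{Step 2: local solutions.} Let $g\in\cX$ be given at $x_0$, and let
$R\geq2C_0\|g\|_\cX$. Consider the closed ball of radius $R$ in the space
of pairs $(\vp_x,u)\in C([x_0,x_1];\cX)\times\cL(x_0,x_1)$, normed as in
\eqref{linX}. For such a pair form $f$ by \eqref{Ric} and \eqref{gauge},
and assign to the pair the solution of the linear problem with the data
$g$, $f$. By \eqref{aL1} and \eqref{alg}, the map
$(\vp_x,u)\mapsto f\in L^1\big((x_0,x_1);\cX\big)$ vanishes at the origin
and is Lipschitz on the ball with a constant at most
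\[
C(R,\Lambda)\Big(\big(\tau(x_1)-\tau(x_0)\big)^{1/2}
+\int_{x_0}^{x_1}\|Q_0\|\,dx\Big).
\]
This is less than $1/(2C_0)$ if $x_1-x_0\leq\delta(R)$, where $\delta(R)>0$
does not depend on $x_0$. We then have a contraction of the ball into
itself. Its fixed point solves \eqref{Ric}, \eqref{gauge} on $[x_0,x_1]$
with $\vp_{x_0}=g$.

\emph{Step 3: a priori bound.} Suppose that a solution with $\vp_0=\psi$
has been constructed on $[0,x_1]$, $x_1\leq l$. By continuity it satisfies
\eqref{Ric} for real $z$ too. The first equality in \eqref{cons} shows that
$\|\vp_x(\la)\|<1$ on $\BR$, and so the solution is contractive.
Proposition \ref{Pstep} gives
\[
\int_0^{x_1}|u|^2dx\leq E(\psi)<\infty .
\]
By \eqref{aL1} and \eqref{gauge}, $\int_0^{x_1}\alpha\,dx$ is bounded
independently of $x_1$. Contractivity also gives
$\|f(x)\|_\cX\leq\alpha(x)\|\vp_x\|_\cX$. Hence \eqref{linX} and Gronwall's
inequality bound $\|\vp_x\|_\cX$ independently of $x_1$. Therefore one
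value of $R$ serves in all applications of Step 2, and the point $l$ is
reached in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In view of Theorems \ref{Tdir} and \ref{BM}, only surjectivity remains.
Let $\vp\in\cA$. For each positive integer $n$ take $\psi_n$ from Lemma
\ref{Lext} with $T=\tau(n)+1$, and then $u_n\in\cL(0,n)$ from Proposition
\ref{Pex}. By Proposition \ref{Pstab} we have $u_{n+1}=u_n$ on $(0,n)$.
Thus the functions $u_n$ define an admissible potential on the semi-axis,
and for this potential $\psi_n$ satisfies \eqref{Weyl} on $[0,n]$. Since
$\|\psi_n(z)-\vp(z)\|\leq2e^{-\tau(n)\Im z}\to0$, the function $\vp$
satisfies \eqref{Weyl} for all $x$.
\end{proof}

Consider now the system studied in \cite{LM}:
\begin{equation}\label{LMs}
-iB\,\wh y\,'+q(x)\wh y=z\wh y,\qquad B=\diag\{B_1,-B_2\},\quad
q=q^*=\{q_{rs}\}_{r,s=1}^2,
\end{equation}
where $B_1,B_2>0$ are constant. The substitution $y=|B|^{1/2}\wh y$, with
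$|B|=jB$, turns it into \eqref{sys} with $D=|B|^{-1}$ and
$Q+V=-|B|^{-1/2}q|B|^{-1/2}$. This defines its Weyl function. Theorem
\ref{Main} and Proposition \ref{Preg} yield the following.

\begin{Cy}\label{CLM}
Fix arbitrary $B_1,B_2>0$ and locally summable self-adjoint blocks
$q_{11}$, $q_{22}$ in \eqref{LMs}. Then $q_{12}\mapsto\vp$ is a bijection
from $L^2_\loc$ onto $\cA$. Continuous $q_{12}$ correspond exactly to the
functions with a continuous amplitude.
\end{Cy}

\begin{Rk}
Let $m_1=m_2$, impose a boundary condition $y_2(0)=Uy_1(0)$ with unitary
$U$, and normalize solutions by $y_1(0)=I$. The spectral function is then
found from the Herglotz representation of $i(I+U^*\vp)(I-U^*\vp)^{-1}$, and
it determines $\vp$ since $\vp(i\eta)\to0$ as $\eta\to\infty$. This
relation does not involve $B$. Hence, for every $B$ and all prescribed
$q_{11}$, $q_{22}$, the spectral function determines $q_{12}$, and the
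spectral functions are exactly those of ordinary Dirac systems with
potentials of the same class. For continuous potentials the latter are
described in \cite{LM}.
\end{Rk}

\subsection{Sum rule}

The function $\ell$ is convex on the set of contractions, being a sum of
powers of norms with positive coefficients. By the Poisson formula and
Jensen's inequality, $\int_\BR\ell(\psi(\la+i\eta))\,d\la\leq2\pi E(\psi)$
for each Schur function $\psi$ and each $\eta>0$. Two applications of
Fatou's lemma now give
\begin{equation}\label{lsc}
E(\psi)\leq\liminf E(\psi_n)
\end{equation}
whenever Schur functions $\psi_n$ converge to $\psi$ pointwise in $\BC_+$.

\begin{Tm}\label{Sum}
For every admissible potential and its Weyl function $\vp$,
\begin{equation}\label{sum}
\int_0^\infty|u(x)|^2dx=
-\frac1{2\pi}\int_\BR\log\det\big(I-\vp(\la)^*\vp(\la)\big)\,d\la .
\end{equation}
The map $u\mapsto\vp$ is a bijection from $\cL(0,\infty)$ onto the set of
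Schur functions with $E(\vp)<\infty$. Moreover, $u_n\to u$ in
$\cL(0,\infty)$ if and only if the corresponding Weyl functions $\psi_n$
converge to $\vp$ pointwise in $\BC_+$ and $E(\psi_n)\to E(\vp)$.
\end{Tm}

\begin{proof}
Since $\vp^{[l]}_0\to\vp$, relations \eqref{cut} and \eqref{lsc} give
$E(\vp)\leq\int_0^\infty|u|^2dx$. If $E(\vp)<\infty$, then $\vp\in H^2$,
and \eqref{step} gives the opposite inequality. Schur functions with
$E(\vp)<\infty$ belong to $\cA$, so the bijection follows from
\eqref{sum} and Theorem \ref{Main}.

Suppose that $u_n\to u$ weakly. By \eqref{aL1}, the fundamental solutions
$w_n(\cdot,z)$ are uniformly bounded and equicontinuous on each $[0,l]$,
and the coefficients of the systems converge weakly in $L^1(0,l)$. Passing
to the limit in the integral equation, we get $w_n\to w$. Thus every limit
point of the normal family $\psi_n$ satisfies \eqref{Weyl}, and so
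$\psi_n\to\vp$. Conversely, if $u_n$ is bounded and $\psi_n\to\vp$, then
weak compactness and injectivity show that $u_n\to u$ weakly. Strong
convergence is equivalent to weak convergence together with convergence of
the norms, and the last statement follows from \eqref{sum}.
\end{proof}

\section{Canonical systems and Schr\"odinger equation}\label{Can}

A real $2\times2$ Hamiltonian is determined by its Weyl function up to a
change of variable \cite{dB}. For larger sizes this fails, and Theorem
\ref{Main} allows us to say exactly what remains free.

\subsection{Positive Hamiltonians}

Consider the canonical system $w'=izjH(x)w$, with the Weyl function defined
by \eqref{Weyl}. Let $\mathcal H_+$ be the set of Hamiltonians $H>0$ from
$W^{1,2}_\loc$ such that $H(0)$ is block diagonal and the distance between
the positive and the negative eigenvalues of $jH(x)$ is not summable on
$(0,\infty)$. (The condition on $H(0)$ can always be achieved by a constant
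$j$-unitary transformation.) Let $\mathcal D_+$ be the set of block diagonal
Hamiltonians from $\mathcal H_+$.

\begin{Tm}\label{Tcan}
Each $H\in\mathcal H_+$ has a unique representation
\begin{equation}\label{fac}
H=\theta^*D\theta,\quad\theta'=ijV\theta,\quad\theta(0)=I,\qquad
D\in\mathcal D_+,\quad v\in L^2_\loc .
\end{equation}
The map $H\mapsto(D,\vp)$, where $\vp$ is the Weyl function, is a bijection
from $\mathcal H_+$ onto $\mathcal D_+\times\cA$.
\end{Tm}

\begin{proof}
Let $\cP(x)$ be the Riesz projection of $jH(x)$ for its positive
eigenvalues. Then $\cP\in W^{1,2}_\loc$, $\cP=j\cP^*j$ and
$\cP(0)=\diag\{I,0\}$. Following Kato's construction \cite[Ch.~II]{Ka},
define $\theta$ by
\begin{equation}\label{Kato}
\theta'=\theta(\cP\cP'-\cP'\cP),\qquad\theta(0)=I .
\end{equation}
Differentiation, with $\cP\cP'+\cP'\cP=\cP'$ and $\cP\cP'\cP=0$, shows that
$\theta j\theta^*=j$ and $\theta\cP\theta^{-1}=\cP(0)$. It follows that
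$\theta'\theta^{-1}$ is block off-diagonal and has the form $ijV$. Put
$D=(\theta^{-1})^*H\theta^{-1}$. The matrix $jD=\theta jH\theta^{-1}$
commutes with $\cP(0)$, and so $D\in\mathcal D_+$.

Conversely, any $D\in\mathcal D_+$ and $v\in L^2_\loc$ define by
\eqref{fac} a Hamiltonian from $\mathcal H_+$ with
$\cP=\theta^{-1}\cP(0)\theta$. This equality implies \eqref{Kato}, so the
representation is unique. Finally, $D$ satisfies \eqref{lp}, and
$y=\theta w$ satisfies \eqref{sys} with $Q=0$ and $y^*jy=w^*jw$. Hence the
two systems have the same Weyl function, and Theorem \ref{Main} applies.
\end{proof}

\subsection{Hamiltonians $\beta^*\beta$}

Let $m_1=m_2=p$ and fix a constant matrix $D_2>0$. As in \cite{FKS},
consider the system
\begin{equation}\label{fks}
w'=izJ\beta^*\beta w,\quad
J=\begin{bmatrix}0&I_p\\I_p&0\end{bmatrix},\quad
\beta J\beta^*\equiv-D_2,\quad\beta(0)=\begin{bmatrix}-D_2/2&I_p\end{bmatrix},
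\end{equation}
with $w(0,z)=I$. Its Weyl function $\phi$ is defined there by the
requirement that $\beta w\left[\begin{smallmatrix}I_p\\-i\phi
\end{smallmatrix}\right]$ is square-integrable on $(0,\infty)$.

\begin{Tm}\label{Tfks}
If $\beta\in W^{1,2}_\loc$, then the Weyl function of \eqref{fks} is unique
and has the form
\begin{equation}\label{phi}
\phi=\frac i2D_2^{1/2}(I+\vp)(I-\vp)^{-1}D_2^{1/2},\qquad\vp\in\cA .
\end{equation}
Conversely, for each $\phi$ of this form and each
$\omega=\omega^*\in L^2_\loc$ there is exactly one system \eqref{fks} with
$\beta\in W^{1,2}_\loc$, $\beta'J\beta^*=i\omega$ and the Weyl function
$\phi$.
\end{Tm}

\begin{proof}
Given $\beta$, define the block rows of a matrix function $\theta$ by
\[
\theta_2=D_2^{-1/2}\beta,\qquad
\theta_1'=\theta_1J(\theta_2')^*\theta_2,\quad
\theta_1(0)=D_2^{-1/2}\begin{bmatrix}D_2/2&I_p\end{bmatrix}.
\]
We get successively $\theta_1J\theta_2^*\equiv0$,
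$\theta_1'J\theta_1^*\equiv0$ and $\theta J\theta^*\equiv j$. Therefore
\[
\theta'=ij(Q+V)\theta,\qquad Q_1=0,\qquad
\beta'J\beta^*=iD_2^{1/2}Q_2D_2^{1/2}.
\]
Conversely, for any $Q_2=Q_2^*$ and $v$ from $L^2_\loc$ this equation, with
the same $\theta(0)$, produces $\beta=D_2^{1/2}\theta_2$ as in \eqref{fks}.
The two constructions are mutually inverse. The function $y=\theta w$
satisfies \eqref{sys} with $D=\diag\{0,D_2\}$, and
$y^*Dy=w^*\beta^*\beta w$. By Remark \ref{usual}, $\phi$ is a Weyl function
exactly when $\theta(0)\left[\begin{smallmatrix}I\\-i\phi
\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}I\\ \vp
\end{smallmatrix}\right]$ have the same range. Since $\vp(i\eta)\to0$, the
maximum principle gives $\|\vp(z)\|<1$, and the last condition is
equivalent to \eqref{phi}. It remains to apply Theorem \ref{Main}.
\end{proof}

\begin{Rk}
Let the diagonal blocks of $\omega$ and $\wt\omega$ with respect to the
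eigenspaces of $D_2$ vanish. If the corresponding Hamiltonians coincide,
then $\wt\beta=U\beta$, where $U$ is unitary, commutes with $D_2$, and
$U(0)=I$. The diagonal blocks of the equality
$i\wt\omega=U'D_2U^*+iU\omega U^*$ give $U'=0$, and so $\wt\omega=\omega$.
Thus, for non-scalar $D_2$, each Weyl function \eqref{phi} belongs to an
infinite-dimensional family of Hamiltonians. At most one of them lies in
the subclass for which the inverse problem is solved in \cite{FKS}.
\end{Rk}

\subsection{Schr\"odinger equation with a matrix weight}\label{Schr}

Fix a $p\times p$ matrix $R>0$. For $\mu=\mu^*\in L^2_\loc$ the equation
\begin{equation}\label{sch}
-g''+(\mu'+\mu^2)g=z^2R^2g
\end{equation}
is understood as the system $g'=\mu g+g^{[1]}$,
$(g^{[1]})'=-\mu g^{[1]}-z^2R^2g$. Its Weyl function is
$\mathcal M(z)=g^{[1]}(0)g(0)^{-1}$ $(z\in\BC_+)$, where the columns of $g$
form a basis of the solutions with $g,g^{[1]}\in L^2(0,\infty)$. For $R=I$
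the inverse problem was treated in \cite{EGNST}.

\begin{Tm}
The map $\mu\mapsto\mathcal M$ is a bijection from the set of self-adjoint
$\mu\in L^2_\loc$ onto the set of functions
$izR^{1/2}(I-\vp)(I+\vp)^{-1}R^{1/2}$, where $\vp\in\cA$ has a self-adjoint
amplitude.
\end{Tm}

\begin{proof}
Put $y_{1,2}=R^{1/2}g\pm(iz)^{-1}R^{-1/2}g^{[1]}$ and
$N=R^{1/2}\mu R^{-1/2}$. Then \eqref{sch} becomes \eqref{sys} with
\[
D_1=D_2=R,\qquad a=-\Re N,\qquad Q_1=-Q_2=\Im N,
\]
and by Remark \ref{usual} the Weyl functions are related as stated. The map
$\mu\mapsto\Re N=\frac12R^{-1/2}(R\mu+\mu R)R^{-1/2}$ is a linear bijection
of the self-adjoint matrices. For an arbitrary $a\in\cE$ find $\mu$ from
$\Re N=-\Re a$ and put $\Lambda(a)=\diag\{\Im N,-\Im N\}$. Equations
\eqref{sch} are then exactly the systems \eqref{sys}, \eqref{gauge} with
$Q_0=0$ and $a=a^*$.

We have $\Lambda(a^*)=\Lambda(a)$ and $Q_2=-Q_1$. Hence, if $\vp_x(z)$
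solves \eqref{Ric} for $a$, then $\vp_x(-\bar z)^*$ solves it for $a^*$.
Thus replacing $a$ by $a^*$ replaces the amplitude $k$ by $k^*$. By Theorem
\ref{Main}, $a=a^*$ if and only if $k=k^*$, and the statement follows.
\end{proof}

\section{Interpolation of the Weyl function}\label{Int}

In \cite{FKS} a Weyl function is restored from its values at the points
$in+i\ve$, $n\geq0$, by a series which converges in a half-plane. Theorem
\ref{Sum} tells which values can occur for potentials of finite energy, and
it gives approximations for which the potentials converge. We keep $D$,
$Q_0$ and $\Lambda$ fixed. Let $z_n\in\BC_+$ $(n\geq0)$ be distinct points
with $\sum\Im z_n/(1+|z_n|^2)=\infty$, for instance $z_n=in+i\ve$. Given
$Z_n\in\cE$, put
\[
E_N=\inf\{E(\psi):\ \|\psi\|_\infty\leq1,\ \psi(z_n)=Z_n\
\mbox{for }n\leq N\},\qquad\inf\emptyset=\infty .
\]

\begin{Tm}
There is a potential of finite energy whose Weyl function satisfies
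$\vp(z_n)=Z_n$ for all $n$ if and only if $\sup_NE_N<\infty$. This
potential is unique and its energy equals $\lim E_N$. Each $E_N$ is then
attained at some $\psi_N$, and the functions $u_N$ which correspond to
$\psi_N$ converge to $u$ in $\cL(0,\infty)$.
\end{Tm}

\begin{proof}
Necessity follows from $E_N\leq E(\vp)$ and \eqref{sum}. Let
$\sup E_N<\infty$. Minimizers $\psi_N$ exist by Montel's theorem and
\eqref{lsc}. Any limit point of $\psi_N$ takes all the values $Z_n$. Since
the points $z_n$ violate the Blaschke condition, only one Schur function
$\vp$ does so, and $\psi_N\to\vp$. By \eqref{lsc} we have
$E(\vp)\leq\liminf E_N$, while $E_N\leq E(\vp)$ by definition. Hence
$E(\psi_N)\to E(\vp)<\infty$, and Theorem \ref{Sum} completes the proof.
\end{proof}

\end{document}
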